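# Time consistency from locality and monotonicity alone: a complete classification in the law-invariant case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bielecki, Cialenco and Pitera study time consistency of dynamic measures that are only local and monotone, using update rules and benchmark sets. We determine all normalized law-invariant measures of this kind that are both acceptance and rejection consistent for some update rule. They correspond bijectively to *utility trees*, which are nested families of intervals, each carrying its own utility function. We also prove that consistency with two-valued benchmarks implies consistency with all benchmarks. No continuity, strict monotonicity, Fatou property, convexity or cash additivity is assumed, and two periods suffice. In particular, this removes all regularity hypotheses from the Kupper–Schachermayer classification.

## 1. Introduction

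Bielecki, Cialenco and Pitera [BCP] argue that locality and monotonicity are the two properties every dynamic assessment must have. They call such assessments *LM-measures*. Their two general results are that time consistency for an update rule is equivalent to a dynamic programming inequality (Proposition 3.6), and that Tutsch's benchmark consistency [Tu] can be expressed by an update rule (Proposition 3.9). These results do not say which measures and rules solve the dynamic programming equation.

### Previous results

The best known solutions require further regularity.

* Kupper and Schachermayer [KS] work with an infinite horizon. They show that a normalized, law-invariant, time-consistent functional is a certainty equivalent $u^{-1}(E\,u(X))$ if it is strictly monotone and continuous and has the Fatou property. If instead it is monotone, cash additive and relevant, it is entropic.
* Beiglböck, Pesenti and Sylvestre [BPS] prove the entropic theorem with two periods, still assuming cash additivity and relevance. Föllmer [Fö] had treated a convex case.
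* Berton, Doldi and Maggis [BDM] replace law invariance by consistency for all sub-σ-algebras. They keep strict monotonicity and continuity.
* For means of finitely many outcomes, the classical result is the Kolmogorov–Nagumo–de Finetti theorem (see [HLP]). Fodor and Marichal [FM] drop strict monotonicity but keep continuity. Kiss and Shulman [KiS] drop continuity but keep strict monotonicity. Sokolova and Woracek [SW] classify monotone convex algebras on $[0,1]$ under two semicontinuity conditions.

### What is new

Theorem A solves the dynamic programming equation of [BCP] for all normalized law-invariant LM-measures. It drops continuity and strict monotonicity simultaneously, and many new solutions appear. The classification contains a condition, (T4) below, that is not forced by consistency for finite lotteries.

The theorem also weakens the consistency hypothesis. One fixed family of benchmarks, the two-valued payoffs, already forces full time consistency. For this class of measures, that gives a converse to [BCP, Proposition 3.9].

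Section 6 deduces the two Kupper–Schachermayer theorems under weaker hypotheses and lists all quasi-concave solutions. It also counts the update rules that extend a certainty equivalent to infinite payoffs.

The results concern two-sided consistency of normalized measures. We do not classify measures that are only weakly or one-sidedly consistent, nor scale-invariant measures, which cannot be normalized.

## 2. The main theorem

### Setting

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ be a filtered probability space with $T\ge2$, $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. Assume there are uniform random variables $U_1,U_2$ on $[0,1]$ such that $U_1$ is $\mathcal F_1$-measurable and $U_2$ is independent of $\mathcal F_1$. The proof of Theorem A is the same for an infinite horizon.

Fix a nondegenerate interval $J\subseteq[-\infty,\infty]$. Let $\mathcal X$ be the set of random variables taking values in a compact subinterval of $J$, modulo null sets. Let $\mathcal P$ be the set of probability measures with compact support in $J$. The choice $J=\mathbb R$ gives $\mathcal X=L^\infty$. The choice $J=[-\infty,\infty]$ gives the space $\bar L^0$ of all extended-real random variables. We write $\bar L^0_t$ for its $\mathcal F_t$-measurable elements.

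An *LM-measure* is a family of maps $\varphi_t:\mathcal X\to\bar L^0_t$ with two properties:

* *Locality:* if $X=Y$ on $A\in\mathcal F_t$, then $\varphi_t(X)=\varphi_t(Y)$ on $A$.
* *Monotonicity:* if $X\le Y$, then $\varphi_t(X)\le\varphi_t(Y)$.

It is *normalized* if $\varphi_t(c)=c$ for all constants $c\in J$. It is *law invariant* if $\varphi_0(X)$ depends only on the law of $X$. No invariance is assumed at later times.

An *update rule* is a family of local monotone maps $R_{t,s}:\bar L^0_s\to\bar L^0_t$, $t<s$. (These are the $X$-invariant rules of [BCP].) By [BCP, Proposition 3.6], $\varphi$ is both $R$-acceptance and $R$-rejection time consistent exactly when
$$\varphi_t(X)=R_{t,s}(\varphi_s(X))\qquad\text{for all }X\text{ and }t<s. \tag{DP}$$

### Utility trees

Suppose each $x\in J$ is assigned an interval $I(x)\subseteq J$ containing $x$. We call these intervals *cells*. They may be open, closed, half-open or single points. The *core* of a cell $I$ is $C_I=\{x:I(x)=I\}$. Suppose also that each cell carries a nondecreasing function $u_I:I\to\mathbb R$.

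An interval $K$ *escapes to* its right endpoint $e\in J$ if either

* $K$ is a cell and $u_K$ is unbounded above, or
* $K$ is the union of an increasing sequence of cells whose right endpoints are all smaller than $e$.

Escape to the left endpoint is defined symmetrically. In all cases $e\notin K$.

**Definition.** These data form a *utility tree* if the following hold.

* **(T1)** If $y\in I(x)$, then $I(y)\subseteq I(x)$.
* **(T2)** For all $x\le y$ there is $z\in[x,y]$ with $x,y\in I(z)$.
* **(T3)** For each cell $I$, either $u_I$ is constant and $C_I$ is a single point, or $u_I$ maps $C_I$ bijectively onto the open interval $(\inf u_I,\sup u_I)$.
* **(T4)** If $K$ escapes to $e$, then every cell strictly containing $K$ contains $e$.

Say that $\mu\in\mathcal P$ *fits* a cell $I$ if $\mu(I)=1$ and $u_I$ is $\mu$-integrable. Lemma 3.2 shows that there is a unique point $\Phi(\mu)\in J$ such that, for every cell $I$,
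$$\Phi(\mu)\in I\iff\mu\text{ fits }I,\qquad\text{and in that case}\quad u_I(\Phi(\mu))=\int u_I\,d\mu. \tag{1}$$
To compute $\Phi(\mu)$, take the smallest cell $I$ that $\mu$ fits, and then the point of $C_I$ whose utility is $\int u_I\,d\mu$. We call $\Phi$ the *mean of the tree*.

**Theorem A.** *For a normalized law-invariant LM-measure $\varphi$, the following are equivalent.*

* **(a)** *For all $t\ge1$, all $X\in\mathcal X$, and all $\mathcal F_t$-measurable $Y\in\mathcal X$ taking at most two values,*
$$\varphi_t(X)\ge Y\Rightarrow\varphi_0(X)\ge\varphi_0(Y),\qquad \varphi_t(X)\le Y\Rightarrow\varphi_0(X)\le\varphi_0(Y).$$
* **(b)** *For all $t<s$ and $X,Y\in\mathcal X$, $\varphi_s(X)\ge\varphi_s(Y)$ implies $\varphi_t(X)\ge\varphi_t(Y)$.*
* **(c)** *Equation* (DP) *holds for some update rule.*
* **(d)** *There is a utility tree whose mean $\Phi$ satisfies*
$$\varphi_t(X)=\Phi\big(\operatorname{Law}(X\mid\mathcal F_t)\big)\qquad\text{for all }t\text{ and }X. \tag{2}$$

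*The tree is unique, up to a positive affine change of each $u_I$. Conversely, for every utility tree,* (2) *defines a normalized law-invariant LM-measure, and $\varphi_t\circ\varphi_s=\varphi_t$ for $t<s$.*

In (a), locality gives $\varphi_t(Y)=Y$. So (a) is acceptance and rejection consistency for two-valued benchmarks, required only between time $t$ and time $0$. The equivalence of (b) and (c) is known; see [BCP2]. The main content is the implication (a)⇒(d) and the converse statement.

### Examples

1. A single cell $\mathbb R$ with a continuous strictly increasing utility gives a certainty equivalent. The cells $I(x)=[x,\infty)$ with constant utilities give the essential infimum.

2. Let $J=[0,1]$ and let $g$ be the Cantor function. Take the cell $J$ with utility $g$. For each gap $(\alpha,\beta)$ of the Cantor set, take the cell $(\alpha,\beta]$ with utility $x\mapsto x$. Add the single points $\{0\}$, $\{1\}$ and all $\{\beta\}$, and let $I(x)$ be the smallest of these sets containing $x$.

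   If $\mu$ is carried by one interval $(\alpha,\beta]$, then $\Phi(\mu)$ is its expectation. Otherwise $\Phi(\mu)$ is the least $x$ with $g(x)=\int g\,d\mu$. This measure is time consistent, but neither continuous nor strictly monotone.

3. On $\mathbb R$, take $I(x)=[-x,x]$ for $x\ge0$ and $I(x)=[x,-x)$ for $x<0$, with constant utilities. Conditions (T1)–(T3) hold. On finite lotteries, (1) gives the monotone, consistent rule "the outcome of largest modulus wins, with ties going to the positive one".

   However, $(-1,1)$ escapes to both endpoints, which (T4) forbids (Lemma 3.1). Cells are determined by two-point laws (Lemma 3.5), so this rule has no law-invariant time-consistent extension to $L^\infty$.

The cells are modelled on the decomposition of a barycentric algebra into faces; see [RS, SW]. For the purely order-theoretic case, compare [DT].

## 3. From trees to means

Throughout this section we fix a utility tree.

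**Lemma 3.1.**

1. *The cell $I(z)$ in* (T2) *is the smallest cell containing $x$ and $y$; we denote it by $I[x,y]$. Any two cells are nested or disjoint.*
2. *Each $u_I$ is continuous. It is constant on every subinterval of $I$ containing at most one point of $C_I$. A proper subcell of $I$ contains no point of $C_I$, so $u_I$ is constant on it.*
3. *If $K$ escapes to $e$, then $K\subsetneq I(e)$, and $u_{I(e)}$ is constant on $K\cup\{e\}$. No interval escapes to both its endpoints.*

*Parts 1 and 2 do not use* (T4).

*Proof.* (1) A cell containing $x$ and $y$ contains $z$, and hence $I(z)$.

Suppose $I(x)$ and $I(y)$ meet. Their union is then an interval, so it contains the point $z$ from (T2). If $z\in I(x)$, then $y\in I(z)\subseteq I(x)$, so $I(y)\subseteq I(x)$. The other case is symmetric.

(2) By (T3), the monotone function $u_I$ has an interval as its range, so it is continuous. Also by (T3), if $u_I(x)<u_I(y)$, then infinitely many core points lie between $x$ and $y$. A subcell containing a point of $C_I$ equals $I$ by (T1).

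(3) The interval $K$ is a union of cells, so $I(z)\subseteq K$ for all $z\in K$. Apply (T2) to $e$ and any point of $K$. The point it supplies cannot lie in $K$, so it is $e$. Thus $K\subsetneq I(e)$. The core of $I(e)$ misses $K$, so part 2 gives the constancy.

If $K$ escaped to both endpoints $a<b$, then (T4) would give $a\in I(b)$ and $b\in I(a)$. So $a$ and $b$ would be core points of one cell with equal utilities, contradicting (T3). ∎

**Lemma 3.2.** *For each $\mu\in\mathcal P$, exactly one point $\Phi(\mu)$ satisfies* (1)*. It lies in the closed convex hull $[a,b]$ of the support of $\mu$.*

*Proof.* Two such points have the same cell and the same utility in it, so they are equal by (T3).

For existence, it suffices to find $x\in[a,b]$ with two properties:

* $\mu$ fits $I(x)$, and $u_{I(x)}(x)=\int u_{I(x)}\,d\mu$;
* every cell that $\mu$ fits contains $x$.

Indeed, the utility of any strictly larger cell is constant on $I(x)$, so (1) then holds for all cells.

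Let $H$ be the smallest interval of full measure. It has endpoints $a,b$, and contains an endpoint exactly when that point is an atom. Choose compact intervals $[a_n,b_n]\uparrow H$, and put $I_n=I[a_n,b_n]$ and $K=\bigcup_n I_n$. The sequence $I_n$ increases, and each $I_n$ has a core point in $H$. Every cell carrying $\mu$ contains $H$, and hence $K$.

*Case 1: $\mu$ fits some $I=I_n$.* If $u_I$ is constant on $H$, take $x\in C_I\cap H$. Otherwise $u_I$ is not $\mu$-a.s. constant, so $\int u_I\,d\mu$ lies strictly between two values of $u_I$ on $H$. Let $x$ be the core point with this utility. In both situations $x\in H$, and both properties hold.

*Case 2: $\mu$ fits no $I_n$.* We claim that $K$ escapes to $a$ or to $b$.

Suppose some $I_n$ contains $H$. Then $K=I_n$, and $u_K$ is not integrable, so it is unbounded on $H$. If it is unbounded above, then $\sup K=b$ and $K$ escapes to $b$. The other case is symmetric.

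Suppose no $I_n$ contains $H$. Since the sequence increases, we may assume by symmetry that each $I_n$ misses a point of $H$ on its right. Such a point lies in a later $I_m$, which misses a still larger point of $H$. Thus $\sup I_n<b=\sup K$ for all $n$, and $K$ escapes to $b$. This proves the claim.

Let $x$ be the point to which $K$ escapes. Lemma 3.1(3) gives the first property.

A cell that $\mu$ fits contains $K$. It cannot equal $K$, because a core point would then lie in some $I_n$, forcing the cell to be $I_n$. By (T4), it contains $x$. ∎

Give $\mathcal P$ the σ-algebra generated by the maps $\mu\mapsto\mu(B)$, $B$ Borel. Since there may be uncountably many cells, measurability of $\Phi$ needs proof.

**Lemma 3.3.** *The map $\Phi$ is measurable.*

*Proof.* Call a Borel function $f:J\to\mathbb R$ *good* if $f\circ\Phi$ is measurable. By (1), $1_I$ and $1_Iu_I$ are good for every cell $I$. So is the indicator of the union of a nested family of cells, because countably many of these intervals have the same union.

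It suffices to find countably many good functions that separate the points of $J$. They define an injective Borel map $J\to\mathbb R^{\mathbb N}$. Such a map has a Borel image and a Borel inverse by the Lusin–Souslin theorem [Ke, §15.A].

Let $\mathcal I_0$ be the family of cells $I[p,q]$ with $p\le q$ rational points of $J$. Let $\mathcal I_1$ consist of $\mathcal I_0$ and all cells $I(e)$, where $e\in J$ is an endpoint of a member of $\mathcal I_0$. For $I\in\mathcal I_1$ and rational $q$, let $K(I,q)$ be the union of the proper subcells of $I$ that contain $q$. We use the countable family of good functions
$$1_I,\qquad 1_Iu_I,\qquad 1_{K(I,q)}\qquad(I\in\mathcal I_1,\ q\in\mathbb Q).$$
Fix $x<y$, and put $I=I[x,y]$.

*Suppose $I\in\mathcal I_1$.* We may assume $u_I(x)=u_I(y)$. Then $[x,y]$ contains exactly one point $c$ of $C_I$. By symmetry assume $c\ne x$, and take a rational $q\in(x,c)$.

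The core of $I[x,q]$ meets $[x,q]$, while $C_I$ does not. So $I[x,q]$ is a proper subcell of $I$, and $x\in K(I,q)$. The interval $K(I,q)$ contains $q$ and misses $c$, so it misses $y$.

*Suppose $I\notin\mathcal I_1$.* The cells $I[p,q]$ with rational $x<p\le q<y$ are then proper subcells of $I$. None contains both $x$ and $y$. If one contains exactly one of them, we are done.

Otherwise all these cells lie in $(x,y)$, and an increasing sequence of them exhausts $(x,y)$. This interval cannot escape to both endpoints. Hence one of these cells has $x$ or $y$ as an endpoint, say $y$. Then $I(y)\in\mathcal I_1$. Moreover $x\notin I(y)$, since otherwise $I(y)=I$ by Lemma 3.1(1). So $1_{I(y)}$ separates $x$ and $y$. ∎

**Lemma 3.4.**

1. *Let $Q$ be a probability measure on the set of laws carried by a fixed compact interval $[k,l]\subseteq J$. Let $\mu=\int\lambda\,Q(d\lambda)$, and let $\nu$ be the image of $Q$ under $\Phi$. Then $\Phi(\mu)=\Phi(\nu)$.*
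2. *$\Phi$ is nondecreasing for first-order stochastic dominance.*

*Proof.* (1) Fix a cell $I$. It does not escape to both endpoints, so $u_I$ is bounded on at least one side on $I\cap[k,l]$.

If $\mu$ fits $I$, then $Q$-almost every $\lambda$ fits $I$ by Tonelli's theorem. If $\nu$ fits $I$, the same conclusion follows from (1). In either case both $\mu$ and $\nu$ are carried by $I$. The one-sided bound permits Tonelli's theorem in
$$\int u_I\,d\mu=\int\Big(\int u_I\,d\lambda\Big)Q(d\lambda)=\int u_I(\Phi(\lambda))\,Q(d\lambda)=\int u_I\,d\nu .$$
Thus $\mu$ and $\nu$ fit the same cells, with the same integrals. Hence $\Phi(\mu)=\Phi(\nu)$.

(2) Suppose $\nu$ dominates $\mu$, but $y=\Phi(\nu)<x=\Phi(\mu)$. Both laws fit $I=I[y,x]$, so (1) gives $u_I(x)\le u_I(y)$. Thus $u_I$ is constant on $[y,x]$, and this interval contains exactly one core point $c$ of $I$.

By symmetry assume $c\ne x$. Then $I(x)$ is a proper subcell of $I$ lying to the right of $c$, and $\mu$ fits $I(x)$. By dominance, $\nu$ has no mass to the left of $I(x)$, and $z\mapsto u_{I(x)}(z\wedge x)$ is $\nu$-integrable.

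It follows that $\nu$ conditioned on $\{z\le x\}$ fits $I(x)$, so its value exceeds $c$. The value of $\nu$ conditioned on $\{z>x\}$ is at least $x>c$. (A part of zero mass is omitted.) Part 1 and Lemma 3.2 now give $\Phi(\nu)>c\ge y$, a contradiction. ∎

We record one consequence of (1):
$$\text{if }\mu\text{ fits }I\text{ and has an atom in }C_I,\text{ then }\Phi(\mu)\in C_I. \tag{3}$$
Indeed, $I(\Phi(\mu))$ is a subcell of $I$ that carries $\mu$, so it contains a core point of $I$.

**Lemma 3.5.** *The tree is determined by $\Phi$, up to positive affine changes of the utilities. Its cells are*
$$I(x)=\{y:\ x=\Phi(p\delta_y+(1-p)\delta_z)\text{ for some }z\in J,\ 0<p<1\}. \tag{4}$$

*Proof.* The inclusion $\supseteq$ follows from (1).

Conversely, let $y\in I=I(x)$. By (T3), for small $p>0$ there is $z\in C_I$ with $pu_I(y)+(1-p)u_I(z)=u_I(x)$. Then (3) gives $x=\Phi(p\delta_y+(1-p)\delta_z)$.

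For core points $w<w'$, the point $\Phi((1-p)\delta_w+p\delta_{w'})$ is the core point of utility $(1-p)u_I(w)+pu_I(w')$. This determines $u_I$ on $C_I$ up to a positive affine change. Monotonicity and (T3) then determine it on $I$. ∎

## 4. From means to trees

**Theorem B.** *A map $\Phi:\mathcal P\to J$ is the mean of a utility tree if and only if it has the following properties.*

* **(M1)** *$\Phi(\delta_x)=x$, and $\Phi$ is nondecreasing for first-order stochastic dominance.*
* **(M2)** *$\Phi(p\mu+(1-p)\nu)=\Phi(p\delta_{\Phi(\mu)}+(1-p)\delta_{\Phi(\nu)})$ for all $\mu,\nu\in\mathcal P$ and $p\in[0,1]$.*
* **(M3)** *If $\mu=\sum_np_n\mu_n\in\mathcal P$ is a countable mixture and $\Phi(\mu_n)=x$ for all $n$, then $\Phi(\mu)=x$.*

Tree means have these properties by Section 3. For the rest of this section, assume (M1)–(M3).

By (M2), a component of a finite mixture can be replaced by any law with the same value, without changing the value of the mixture. We call this *substitution*. For $w<w'$, put
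$$m_{w,w'}(p)=\Phi((1-p)\delta_w+p\delta_{w'}).$$
This is a nondecreasing function of $p\in[0,1]$.

The dichotomy in the next lemma is known for convex algebras; see [SW, §2]. The construction of $u$ adapts de Finetti's classical argument to a possibly discontinuous $m$.

**Lemma 4.1.** *For $w<w'$ and $m=m_{w,w'}$, one of the following holds.*

* **(i)** *$m$ is constant on $(0,1)$. All laws on $[w,w']$ with atoms at both endpoints have the same value.*
* **(ii)** *$m$ is strictly increasing. There is a nondecreasing $u:[w,w']\to[0,1]$ with $u\circ m=\mathrm{id}$, such that every law $\lambda$ on $[w,w']$ satisfies $u(\Phi(\lambda))=\int u\,d\lambda$. If $u$ is not $\lambda$-a.s. constant, then $\Phi(\lambda)=m(\int u\,d\lambda)$.*

*Proof.* Suppose $m$ is constant on some $[p,q]$ with $p<q$. By substitution, it is constant on $t[p,q]$ and on $1-t+t[p,q]$ for $0<t\le1$. The interiors of these intervals cover $(0,1)$, so $m$ is constant on $(0,1)$. A law with mass at least $\varepsilon$ at each endpoint has value between $m(\varepsilon)$ and $m(1-\varepsilon)$. This gives (i).

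Otherwise $m$ is strictly increasing. Put $u(z)=\sup\{p:m(p)\le z\}$. Then $u\circ m=\mathrm{id}$, and
$$m(p)\le z\ \text{ if }p<u(z)\text{ or }p=0,\qquad m(p)\ge z\ \text{ if }p>u(z)\text{ or }p=1. \tag{5}$$
Round $u$ strictly down and strictly up to a grid of mesh $1/n$, truncating at $0$ and $1$. This gives finite-valued Borel functions $f,g$ within $1/n$ of $u$, with $m\circ f\le\mathrm{id}\le m\circ g$. Monotonicity and substitution give
$$m\Big(\int f\,d\lambda\Big)\le\Phi(\lambda)\le m\Big(\int g\,d\lambda\Big).$$
Apply $u$ and let $n\to\infty$ to obtain $u(\Phi(\lambda))=\int u\,d\lambda$.

Now suppose $u$ has mean $r$ and variance $\sigma^2>0$ under $\lambda$. For $0<t<1$, the laws $\lambda_\pm=(1\pm t(u-r))\lambda$ have average $\lambda$, and their $u$-means are $r\pm t\sigma^2$. Only countably many level sets of $u$ contain more than one point. Choose $t$ so that both means avoid those levels. Then $\Phi(\lambda_\pm)=m(r\pm t\sigma^2)$, and substitution gives $\Phi(\lambda)=m(r)$. ∎

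### Step 1: construction of the cells and utilities

Define the set $I(x)$ by (4). By substitution, $y\in I(x)$ exactly when $x$ is the value of some law with an atom at $y$. In particular $x\in I(x)$. We need two facts.

**(F1)** *If $\Phi(\lambda)\in I(x)$ and $\lambda\ge\varepsilon\nu$ as measures, where $\nu\in\mathcal P$ and $\varepsilon>0$, then $\Phi(\nu)\in I(x)$.*

To see this, start with a law of value $x$ that has an atom at $\Phi(\lambda)$. Substitute $\lambda$ for that atom, and then $\delta_{\Phi(\nu)}$ for the component $\nu$.

**(F2)** *Given finitely many points of $I(x)$, some finitely supported law of value $x$ has an atom at each of them. All its atoms lie in $I(x)$.*

For this, average the two-point laws given by (4).

Fact (F1), applied to Dirac measures $\nu$, gives (T1). Taking $z=\Phi(\frac12\delta_x+\frac12\delta_y)$ gives (T2). We now show that $I(x)$ is an interval and construct its utility. There are two cases.

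**Case A.** *$\Phi(p\delta_x+(1-p)\delta_y)=x$ for all $y\in I(x)$ and $0<p<1$.*

By monotonicity, the same equality holds with $y$ replaced by any point between $x$ and $y$. So $I(x)$ is an interval.

If $I(y)=I(x)$, then $y=\Phi(p\delta_x+(1-p)\delta_z)$ for some $0<p<1$ and $z\in I(y)=I(x)$. Hence $y=x$. The core is therefore $\{x\}$, and we put $u_{I(x)}=0$.

**Case B.** *$\Phi(p\delta_x+(1-p)\delta_y)\ne x$ for some $y\in I(x)$ and $0<p<1$.*

Write $x=\Phi(q\delta_y+(1-q)\delta_z)$ with $0<q<1$. By substitution, two proper mixtures of $\delta_y$ and $\delta_z$ have different values. Label these points $v<v'$. They lie in $I(x)$, the function $m_{v,v'}$ is strictly increasing, and $x\in m_{v,v'}((0,1))$. Consequently,
$$\Phi(\tfrac12\delta_x+\tfrac12\delta_v)<\Phi(\tfrac12\delta_x+\tfrac12\delta_{v'}). \tag{6}$$

Call $[w,w']$ *admissible* if $w,w'\in I(x)$ and $[v,v']\subseteq[w,w']$. These intervals form a directed family whose union is the convex hull $\hat I$ of $I(x)$.

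For an admissible interval, (F2) gives $x=\Phi(\lambda)$ with $\lambda\ge\varepsilon(\delta_w+\delta_{w'})$ for some $\varepsilon>0$. Substitute $\lambda$ for $\delta_x$ in (6). It follows that the two laws
$$\frac{\varepsilon\delta_w+\varepsilon\delta_{w'}+\delta_v}{1+2\varepsilon},\qquad \frac{\varepsilon\delta_w+\varepsilon\delta_{w'}+\delta_{v'}}{1+2\varepsilon}$$
have different values, since otherwise substitution would give equality in (6). So Lemma 4.1(ii) holds on $[w,w']$. By its last assertion, the function $u_{w,w'}$ it provides satisfies $u_{w,w'}(v)<u_{w,w'}(v')$.

If $[w,w']\subseteq[W,W']$ are admissible, then $u_{W,W'}(m_{w,w'}(p))$ is affine in $p$. By (5) and monotonicity, $u_{W,W'}$ is an affine function of $u_{w,w'}$ on $[w,w']$. Rescale all these functions to take the values $0$ at $v$ and $1$ at $v'$. They then agree on overlaps and define a nondecreasing function $u:\hat I\to\mathbb R$.

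Put $C_{w,w'}=m_{w,w'}((0,1))$. By Lemma 4.1(ii),
$$\Phi(\lambda)\in C_{w,w'}\quad\text{if }\lambda\text{ is carried by }[w,w']\text{ and }u\text{ is not }\lambda\text{-a.s. constant}. \tag{7}$$
Hence the sets $C_{w,w'}$ increase with the admissible interval, and all contain $x$. Let $C$ be their union.

For $r,r'\in(0,1)$, the number $r$ is a proper convex combination of $r'$ and some point of $[0,1]$. So $m_{w,w'}(r')\in I(m_{w,w'}(r))$. By (T1), $I(y)=I(x)$ for all $y\in C$.

Conversely, suppose $I(y)=I(x)$. By (F2), $y$ is the value of a finitely supported law on $I(x)$ with atoms at $v$ and $v'$. Then (7) gives $y\in C$. Thus $C$ is the core of $I(x)$.

For $z\in\hat I$, (7) shows that $\frac13(\delta_v+\delta_{v'}+\delta_z)$ has its value in $C$. So $z\in I(x)$, and $I(x)=\hat I$ is an interval.

Finally, $u$ maps each $C_{w,w'}$ bijectively onto $(u(w),u(w'))$. It therefore maps $C$ bijectively onto $(\inf u,\sup u)$. We put $u_{I(x)}=u$.

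Carrying out this construction with one core point of each cell establishes (T1)–(T3). In both cases,
$$\Phi(\lambda)\in I\quad\text{and}\quad u_I(\Phi(\lambda))=\int u_I\,d\lambda\qquad\text{if }\lambda\text{ has compact support inside }I. \tag{8}$$

### Step 2: if $\Phi(\mu)\in I$, then $\mu$ fits $I$

Suppose $\mu$ has mass to the right of $I$. Then $\mu([y,\infty])>0$ for some $y\in J$ to the right of $I$. The law conditioned on this set has value at least $y$, contradicting (F1). The left side is symmetric, so $\mu(I)=1$.

Suppose $\int u_I^+\,d\mu=\infty$. Fix $z\in I$, and let $\nu$ be $\mu$ conditioned on $[z,\infty]$. By (F1), $\Phi(\nu)\in I$. For $y\in I$ with $y>z$, monotonicity and (8) give
$$u_I(\Phi(\nu))\ge\int u_I(\xi\wedge y)\,\nu(d\xi).$$
The right side tends to infinity as $y\uparrow\sup I$, a contradiction. The negative part is symmetric.

### Step 3: if $\mu$ fits $I$, then $\Phi(\mu)\in I$ and $u_I(\Phi(\mu))=\int u_I\,d\mu$

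Write $u=u_I$. Decompose $\mu=\sum_n\rho_n$ into at most countably many nonzero measures, each with compact support inside $I$.

In Case A, let $x$ be the core point. By (8) and substitution, each measure $\rho_n+\rho_n(I)\delta_x$ has value $x$ after normalization. By (M3), $\Phi(\frac12\mu+\frac12\delta_x)=x$. So $\Phi(\mu)\in I$ by (F1). The utility identity is trivial.

In Case B, choose a core point $x$ with $u^{-1}(u(x))=\{x\}$. All but countably many core points qualify. Choose $v,v'\in I$ with $u(v)<u(x)<u(v')$, and put
$$d_n=\int(u-u(x))\,d\rho_n,\qquad s_n=\frac{d_n^+}{u(x)-u(v)},\qquad s_n'=\frac{d_n^-}{u(v')-u(x)}.$$
Since $u$ is $\mu$-integrable, $s=\sum s_n$ and $s'=\sum s_n'$ are finite.

After normalization, each measure $\rho_n+s_n\delta_v+s_n'\delta_{v'}$ has $u$-mean $u(x)$. By (8), it has value $x$. Hence (M3) gives
$$\Phi\Big(\frac{\mu+s\delta_v+s'\delta_{v'}}{1+s+s'}\Big)=x,$$
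and $\Phi(\mu)\in I$ by (F1). Substitute $\delta_{\Phi(\mu)}$ for $\mu$ and apply (8):
$$u(\Phi(\mu))+su(v)+s'u(v')=(1+s+s')u(x)=\int u\,d\mu+su(v)+s'u(v').$$
This gives the utility identity. Steps 2 and 3 together prove (1).

### Step 4: condition (T4)

Suppose $K$ escapes to its right endpoint $e$; the left case is symmetric. Choose a law $\mu$ giving positive mass to each term of a sequence $y_n\uparrow e$ in $K$, and no mass elsewhere. If $K$ is a cell with $u_K$ unbounded above, choose $\mu$ so that $\int u_K\,d\mu=\infty$.

Then $\mu$ fits no cell $I(z)$ with $z\in K$. For the first kind of escape, $\mu$ does not fit $K$, and no proper subcell carries $\mu$, because $u_K$ is constant on each of them. For the second kind, each such $I(z)$ has right endpoint smaller than $e$.

By (1), $\Phi(\mu)\notin K$. Since $y_1\le\Phi(\mu)\le e$, we get $\Phi(\mu)=e$.

Now let $I\supsetneq K$ be a cell. Its core misses $K$, so $u_I$ is constant on $K$ by Lemma 3.1(2). Thus $\mu$ fits $I$, and (1) gives $e\in I$. This proves (T4) and completes the proof of Theorem B. ∎

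## 5. Proof of Theorem A

**Every tree gives a consistent measure.** Define $\varphi_t$ by (2). By Lemmas 3.2 and 3.3, $\varphi_t(X)$ is an $\mathcal F_t$-measurable element of $\mathcal X$. Locality, normalization and law invariance are immediate. Monotonicity follows from Lemma 3.4(2).

Write $\kappa_t=\operatorname{Law}(X\mid\mathcal F_t)$. For $t<s$, let $Q_\omega$ be a regular conditional law of $\kappa_s$ given $\mathcal F_t$. Almost surely, $Q_\omega$ has barycenter $\kappa_t(\omega)$, and its image under $\Phi$ is the conditional law of $\varphi_s(X)$ given $\mathcal F_t$. Lemma 3.4(1) gives $\varphi_t(\varphi_s(X))=\varphi_t(X)$.

**(d)⇒(c).** It remains only to extend $\varphi_t$ to $\bar L^0_s$. Choose compact intervals $[k_n,l_n]\uparrow J$. For $Z\in\bar L^0_s$, put
$$R^n(Z)=\begin{cases}\varphi_t((Z\vee k_n)\wedge l_n)&\text{on }\{P(Z\ge k_n\mid\mathcal F_t)=1\},\\-\infty&\text{elsewhere.}\end{cases}$$
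Then $R_{t,s}=\sup_nR^n$ is local and monotone. For $Z\in\mathcal X$, we have $R^n(Z)\le\varphi_t(Z)$, with equality for large $n$. So (DP) holds.

**(c)⇒(b)⇒(a).** The first implication is monotonicity of $R_{t,s}$. The second follows from $\varphi_t(Y)=Y$ for two-valued $\mathcal F_t$-measurable $Y$.

**(a)⇒(d).** Write $\varphi_0(X)=\Phi(\operatorname{Law}X)$. Applying quantile functions to $U_1$ shows that $\Phi$ is defined on all of $\mathcal P$ and satisfies (M1).

The following lemma takes the place of strict monotonicity.

**Lemma 5.1.** *Let $\varphi$ and $\psi$ be normalized LM-measures satisfying* (a)*, with $\varphi_0=\psi_0=\Phi\circ\operatorname{Law}$. Let $t\ge1$, and let $A,A'\in\mathcal F_t$ both have probability $1/n$, with $n\in\mathbb N$. Suppose $\operatorname{Law}(X\mid A)=\operatorname{Law}(X'\mid A')$. If $\psi_t(X)\le c$ on $A$ and $\varphi_t(X')\ge c'$ on $A'$, where $c,c'\in J$, then $c'\le c$.*

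*Proof.* Suppose $c<c'$. Let $\theta$ be the common conditional law, and put $m=m_{c,c'}$. For $0\le k<n$, define
$$\lambda_k=\tfrac1n\big(\theta+k\delta_{c'}+(n-1-k)\delta_c\big).$$
Since $\mathcal F_t$ is atomless, there is $B\in\mathcal F_t$ disjoint from $A'$ with $P(B)=k/n$. Let $Y$ equal $c'$ on $A'\cup B$ and $c$ elsewhere. Let $Z$ equal $X'$ on $A'$ and $Y$ elsewhere.

Then $Z$ has law $\lambda_k$, and $\varphi_t(Z)\ge Y$ by locality. So (a) gives $\Phi(\lambda_k)\ge m((k+1)/n)$.

Repeat the construction with $\psi$, $X$ and $A$, now giving the benchmark the value $c$ on $A$. This yields $\Phi(\lambda_k)\le m(k/n)$.

Thus $m((k+1)/n)\le m(k/n)$ for every $k$. Hence $c'=m(1)\le m(0)=c$, a contradiction. ∎

For $\mu\in\mathcal P$, let $X_\mu$ be its quantile function evaluated at $U_2$. It has law $\mu$ conditionally on every non-null event of $\mathcal F_1$.

Suppose $\varphi_1(X_\mu)$ is not constant. Then for some $c<c'$ and some $n$, there are events of $\mathcal F_1$ with probability $1/n$ on which it is at most $c$ and at least $c'$, respectively. This contradicts Lemma 5.1 with $\psi=\varphi$. So $\varphi_1(X_\mu)$ is constant. Applying (a) with this constant as the benchmark gives
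$$\varphi_1(X_\mu)=\Phi(\mu).$$

Now let $\sum_np_n\mu_n\in\mathcal P$ be a mixture with all $p_n>0$. Choose a partition $(A_n)$ of $\Omega$ in $\mathcal F_1$ with $P(A_n)=p_n$. The variable $X$ equal to $X_{\mu_n}$ on $A_n$ has law $\sum_np_n\mu_n$. By locality, $\varphi_1(X)=\Phi(\mu_n)$ on $A_n$.

If $\varphi_1(X)$ takes at most two values, then (a) gives $\varphi_0(X)=\varphi_0(\varphi_1(X))$. This proves both (M2) and (M3). By Theorem B, $\Phi$ is the mean of a utility tree.

Put $\psi_t(X)=\Phi(\operatorname{Law}(X\mid\mathcal F_t))$. We have already shown that $\psi$ satisfies (a), and $\psi_0=\varphi_0$.

Suppose $\varphi_t(X)>\psi_t(X)$ with positive probability for some $t\ge1$. Then there are constants $c,c'$ and an event of $\mathcal F_t$ with probability $1/n$ on which $\psi_t(X)\le c<c'\le\varphi_t(X)$. This contradicts Lemma 5.1. Exchanging $\varphi$ and $\psi$ excludes the opposite inequality. Hence $\varphi=\psi$, which is (d).

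Uniqueness of the tree is Lemma 3.5. ∎

## 6. Consequences

In Corollaries 6.1–6.3, $\varphi$ is a normalized law-invariant LM-measure satisfying (a), and $\Phi$ is its tree mean. Put $M(x,y)=\Phi(\frac12\delta_x+\frac12\delta_y)$.

The first corollary is the certainty-equivalent theorem of [KS] without continuity, the Fatou property or an infinite horizon.

**Corollary 6.1.** *If $M$ is strictly increasing in each variable, then $\varphi_t(X)=u^{-1}(E[u(X)\mid\mathcal F_t])$ for a continuous strictly increasing $u:J\to\mathbb R$.*

*Proof.* Let $I$ be a cell and $c\in C_I$. By (3), $M(x,c)$ depends only on $u_I(x)$ for $x\in I$. So $u_I$ is strictly increasing, and all proper subcells of $I$ are single points.

By (T1) and (T2), any two cells lie in a common cell. Hence there is only one nondegenerate cell, and by (T2) it is $J$. ∎

The second removes relevance from the entropic theorem of [KS, BPS], and uses only two-valued benchmarks.

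**Corollary 6.2.** *Let $J=\mathbb R$, and suppose $\varphi_0(X+c)=\varphi_0(X)+c$ for constants $c$. Then, for some $\gamma\in[-\infty,\infty]$,*
$$\varphi_t(X)=\gamma^{-1}\log E[e^{\gamma X}\mid\mathcal F_t].$$
*The values $\gamma=-\infty,0,\infty$ stand for the conditional essential infimum, expectation and essential supremum.*

*Proof.* By (4), $I(x)=x+I(0)$. The interval $I(0)$ is closed under addition by (T1), and it is not $\{0\}$ by (T2). So it is $[0,\infty)$, $(-\infty,0]$ or $\mathbb R$.

In the first two cases all cores are single points, and (1) gives $\gamma=-\infty$ and $\gamma=\infty$, respectively.

In the third case there is one cell, with a continuous strictly increasing utility $u$. Uniqueness gives $u(x+c)=\alpha(c)u(x)+\beta(c)$. The function $\alpha$ is positive and continuous, and $\alpha(c+c')=\alpha(c)\alpha(c')$. So $\alpha(c)=e^{\gamma c}$ for some real $\gamma$. The measure $e^{-\gamma x}\,du(x)$ is then translation invariant, hence a multiple of Lebesgue measure. ∎

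The third lists all solutions that respect diversification.

**Corollary 6.3.** *Let $J=\mathbb R$. Then $\varphi_0$ is quasi-concave if and only if it has the form*
$$\varphi_0(X)=\begin{cases}v_k^{-1}\big(E\,v_k(X\wedge b_k)\big)&\text{if }a_k\le\operatorname{ess\,inf}X<b_k,\\ \operatorname{ess\,inf}X&\text{if there is no such }k.\end{cases} \tag{9}$$
*Here the $(a_k,b_k)$ are disjoint open intervals, possibly unbounded, and each $v_k$ is concave and strictly increasing on $(a_k,b_k)$. At a finite $b_k$, $v_k$ takes its limiting value. At a finite $a_k$, it takes either its limiting value or $-\infty$. Every such choice of data occurs.*

*Proof.* Suppose $\varphi_0$ is quasi-concave. Averaging the two ways of assigning $x,y$ to a fair coin gives $M(x,y)\le(x+y)/2$. By (1), each $u_I$ is midpoint concave. It is continuous, hence concave.

If $u_I$ is constant with core point $c$, then $c=M(x,c)\le(x+c)/2$ for all $x\in I$. So $c=\min I$. If $u_I$ is nonconstant, concavity and (T3) show that its core is an open interval $(a,b)$ with $a=\inf I$, and that $u_I$ is constant from $b$ onwards.

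In neither case does a nondegenerate proper subcell lie to the left of a core point. It follows that every nondegenerate cell $I$ is unbounded above. Otherwise, take $x\in I$ and $y>\sup I$; the larger cell $I[x,y]$ would have a core point to the right of $I$.

Let $(a_k,b_k)$ be the nondegenerate cores, and let $v_k$ be the corresponding utilities. Put $v_k(a_k)=-\infty$ if $a_k$ is finite and does not belong to the cell.

Let $\ell=\operatorname{ess\,inf}X$. If $a_k\le\ell<b_k$ and the law of $X$ fits the $k$-th cell, then (1) gives (9). If $a_k\le\ell<b_k$ and it does not fit, then $\ell=a_k$ and both sides of (9) equal $a_k$.

If there is no such $k$, put $x=\varphi_0(X)$. Then $\inf I(x)\le\ell\le x$, so $x$ lies in no $(a_k,b_k)$. Thus $x=\min I(x)$, which gives $x=\ell$.

Conversely, given the data, define cells as follows.

* For $x\in(a_k,b_k)$, let $I(x)=\{y\in\mathbb R:y\ge a_k,\ v_k(y\wedge b_k)>-\infty\}$, with utility $v_k(\cdot\wedge b_k)$.
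* If $a_k$ and $v_k(a_k)$ are finite, let $I(a_k)=\{a_k\}$.
* For all other $x$, let $I(x)=[x,\infty)$, with constant utility.

Conditions (T1) and (T3) are immediate. For (T2), take $z=x$, or a point slightly to its right if $I(x)=\{x\}$ and $x<y$. An escaping interval must have the form $(e,\infty)$, so (T4) holds. The computation above shows that the mean of this tree is (9).

Finally, if $c\in(a_k,b_k)$, then
$$\{\varphi_0\ge c\}=\{X:X\ge a_k,\ E\,v_k(X\wedge b_k)\ge v_k(c)\}.$$
For all other $c$, this set is $\{X:X\ge c\}$. These sets are convex. ∎

The last consequence concerns update rules themselves. In the terminology of [BCP], a *projective update rule with the nested composition property* is a family of local monotone maps $R_t:\bar L^0\to\bar L^0_t$ that fix $\bar L^0_t$ and satisfy $R_t\circ R_s=R_t$ for $t<s$. By Theorem A, those with law-invariant $R_0$ are exactly the conditional means of utility trees on $[-\infty,\infty]$.

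**Corollary 6.4.** *Let $u:\mathbb R\to\mathbb R$ be continuous and strictly increasing. Consider the law-invariant projective update rules with the nested composition property that equal $u^{-1}(E[u(\cdot)\mid\mathcal F_t])$ on $L^\infty$. There are exactly five if $u$ is bounded, exactly two if $u$ is bounded on one side only, and none otherwise.*

*Proof.* By (4), all real numbers have the same cell $I\supseteq\mathbb R$. Applying (1) to two-point laws shows that $u_I=u$ on $\mathbb R$, up to a positive affine change. By continuity and (T3), $C_I=\mathbb R$.

An endpoint $e\in\{-\infty,\infty\}$ can belong to $I$ only if $u$ is bounded on that side, and then $I(e)=\{e\}$. If $e\notin I$, then (T2) and (T3) give $I(e)\supsetneq I$, with core $\{e\}$ and constant utility. This leaves five configurations:

* $I=[-\infty,\infty]$;
* $I$ omits exactly one endpoint $e$, and $I(e)=[-\infty,\infty]$ (two choices);
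* $I=\mathbb R$, $I(e)=\mathbb R\cup\{e\}$ and $I(-e)=[-\infty,\infty]$ (two choices).

If $u$ is bounded, nothing escapes, and all five are utility trees.

If $u$ is unbounded only on the side of $e$, then $e\notin I$, which leaves three configurations. Condition (T4) excludes exactly the one with the cell $\mathbb R\cup\{-e\}$.

If $u$ is unbounded on both sides, then $I=\mathbb R$ escapes to both endpoints, contradicting Lemma 3.1. ∎

In [BCP, Remark A.2], the tower property fails for conditional expectation under the convention $\infty-\infty=-\infty$. Corollary 6.4 with $u(x)=x$ shows that it fails for every law-invariant projective update rule extending conditional expectation.

## 7. Sharpness

**Constant benchmarks do not suffice in (a).** Let $J=\mathbb R$ and $h(x)=x^+-2x^-$. Define $\varphi_t(X)$ as the $\mathcal F_t$-measurable root $m$ of $E[h(X-m)\mid\mathcal F_t]=0$. This is a shortfall measure of the kind studied by Weber [We].

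If $\varphi_t(X)\ge c$, then $E\,h(X-c)\ge0$, so $\varphi_0(X)\ge c$. The same holds with the inequalities reversed. However, $\varphi_0$ is cash additive and positively homogeneous, and it assigns $1/3$ to a fair $0$–$1$ coin. The positively homogeneous measures in Corollary 6.2 assign this coin $0$, $1/2$ or $1$. So (a) fails.

**Law invariance is needed for (a)⇒(b).** Let $T=2$, $J=\mathbb R$, $\varphi_2(X)=X$ and $\varphi_1(X)=E[X\mid\mathcal F_1]$. With $Y$ ranging over $\mathcal F_1$-measurable variables taking at most two values, put
$$L(X)=\sup\{EY:Y\le\varphi_1(X)\},\qquad L'(X)=\inf\{EY:Y\ge\varphi_1(X)\}.$$
Let $\varphi_0(X)$ be the median of the three numbers $L(X)$, $-\log Ee^{-X}$ and $L'(X)$. This is a normalized LM-measure. It satisfies (a), because $L\le\varphi_0\le L'$ and $\varphi_0(Y)=EY$ for the variables $Y$ above.

We have $L(U_1)=\frac14<-\log Ee^{-U_1}<\frac34=L'(U_1)$. For small $\varepsilon>0$, the payoff $U_1+\varepsilon(U_2-\frac12)$ has the same value as $U_1$ at time $1$, but a strictly smaller value at time $0$. So (b) fails.
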